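\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\def\diam{{\rm diam}}
\def\dist{{\rm dist}}
\def\inte{{\rm int}\,}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\G{{\cal G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Unbounded Components in Fractal Percolation Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the random fractals left uncovered by scale invariant Poisson soups in $\R^d$. Broman and Camia showed that such a fractal has components larger than one point up to and including the critical intensity. For symmetric planar soups they found a unique unbounded component, and they left both existence and uniqueness open for $d\geq3$.

We prove that, for every soup in every dimension $d\geq2$, the closure of the fractal is either totally disconnected or has an unbounded component. For convex or strictly star-shaped sets, the fractal itself has an unbounded component at and below the critical intensity. The corresponding result holds for Mandelbrot's fractal percolation in every dimension and for every subdivision parameter.

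For arbitrary shapes, we show that neither existence without the closure nor uniqueness can be expected. In every dimension $d\geq3$ there is a soup whose complement has uncountably many unbounded components. In every dimension $d\geq6$ there is one whose complement has arbitrarily large components, all of them bounded.
\end{abstract}

\section{Introduction} \label{sec-intro}

A random fractal obtained by cutting holes of all sizes out of $\R^d$ can be connected in several senses. It may contain a component larger than one point, it may contain arbitrarily large components, or it may contain an unbounded one. Statistical self-similarity makes the first two properties equivalent. The third is what is usually meant by percolation, and it does not follow from the second by scaling alone. Critical Bernoulli percolation on the square lattice, for example, has crossings on all scales and no infinite cluster.

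In the plane, crossings can be pasted together because they are forced to intersect. This is how Chayes, Chayes and Durrett~\cite{CCD} obtained a unique unbounded component in Mandelbrot's fractal percolation~\cite{mandelbrot}, including at the critical point. Broman and Camia~\cite{BC} introduced a general class of scale invariant Poisson soups in $\R^d$. Their main result (Theorem~2.4 there) states that the complement of the soup has components larger than one point exactly when the intensity $\lambda$ is at most a critical value $\lambda_c$. They obtained a unique unbounded component for planar soups with the symmetries of the square (Theorem~3.2 there). The question of existence and uniqueness in higher dimensions is raised after their Corollary~2.5, and to our knowledge it has remained open. See~\cite{KT} for a recent survey of fractal percolation, and~\cite{JL} for related open questions about the occupied set of the three-dimensional Brownian loop soup.

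Our main result (Theorem~\ref{main-thm}) replaces ``larger than one point'' by ``unbounded'' in all dimensions, with no symmetry assumption. For arbitrary shapes this is a statement about the closure of the fractal, and for convex shapes it is a statement about the fractal itself.

The difficulty is that two nearby components cannot be joined by a local modification, since every open set meets infinitely many holes. Our proof never joins components. It uses the decision tree inequality of O'Donnell, Saks, Schramm and Servedio~\cite{OSSS}, following the approach to sharp phase transitions of Duminil-Copin, Raoufi and Tassion~\cite{DRT1,DRT2}, who treated the vacant set of the ordinary Boolean model in~\cite{DRT3}. Two observations make their method applicable. First, resampling all the infinitely many holes in a box can do no more damage than deleting the box, so we may keep $\lambda$ fixed and differentiate with respect to a deletion probability. Second, by scale invariance the fractal contains a magnified copy of itself even after a positive density of boxes has been deleted. The use of the largest scales as a reserve goes back to~\cite{CCD,BC}.

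Section~\ref{sec-main} contains the main result, Section~\ref{sec-wild} the counterexamples, and Section~\ref{sec-mandelbrot} the results on Mandelbrot's model. The proofs are in Section~\ref{sec-proofs}.

\subsection{Two Contrasting Examples}

In the scale invariant Boolean model one removes closed balls whose centers $x$ and radii $r\leq1$ form a Poisson process of intensity $\lambda r^{-d-1}\,{\rm d}r\,{\rm d}x$. We show that this model has just two phases in every dimension $d \geq 2$. The remaining set is totally disconnected for $\lambda>\lambda_c$, and it has an unbounded component for $\lambda\leq\lambda_c$.

Now replace the ball by a comb in $\R^3$, made of a thin vertical spine and horizontal plates at a Cantor set of heights of positive measure. For large $\lambda$, a typical horizontal plane is completely covered by plates, so all components are horizontal. Nevertheless, exceptional planes miss all the plates. If the spine is thin enough, uncountably many of these planes contain an unbounded component.

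\section{Definitions and Main Results} \label{sec-main}

Let $d\geq2$. As in~\cite{BC}, let $M$ be the space of compact connected subsets of $\R^d$ with nonempty interior. We give it the Borel $\sigma$-algebra of the Hausdorff metric.

\begin{definition}
A nonzero measure $\mu$ on $M$ is \emph{admissible} if it is invariant under translations and dilations of $\R^d$ and satisfies the following condition.
\begin{itemize}
\item[$(\star)$] For every bounded open set $D$ and all $0<d_1<d_2<\infty$, the sets that meet $D$ and have diameter in $(d_1,d_2]$ form a family of finite measure.
\end{itemize}
\end{definition}

The \emph{soup} with intensity $\lambda\mu$ and cutoff $\delta$ is a Poisson process $\omega$ whose intensity is $\lambda\mu$ restricted to sets of diameter at most $\delta$. Changing $\delta$ amounts to rescaling space, and $\delta=1$ unless we say otherwise. Put
\[
V=\R^d\setminus\bigcup_{K\in\omega}K,
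\qquad
W=\R^d\setminus\bigcup_{K\in\omega}\inte K .
\]
Then $W$ is closed and $V\subset\overline V\subset W$. The set studied in~\cite{BC} is $V$. Its critical point $\lambda_c=\lambda_c(\mu)$ is the infimum of the $\lambda$ for which $V$ is almost surely totally disconnected. By Lemma~5.1 of~\cite{BC}, $0<\lambda_c<\infty$.

\begin{definition}
An admissible measure $\mu$ is \emph{star-shaped} if there is a measurable map $c:M\to\R^d$, commuting with translations and dilations, such that for $\mu$-almost every $K$,
\[
K\subset\inte\big(c(K)+s(K-c(K))\big)\qquad\text{for all } s>1.
\]
\end{definition}

Every admissible measure carried by convex sets is star-shaped, with $c(K)$ the centroid of $K$.

\begin{theorem} \label{main-thm}
Let $d\geq2$ and let $\mu$ be admissible.
\begin{itemize}
\item[(a)] For every $\lambda>0$, either $\overline V$ is almost surely totally disconnected, or it almost surely has an unbounded component. In particular, the latter holds whenever $V$ has a component larger than one point with positive probability.
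\item[(b)] There is $\lambda_c^\circ\in[\lambda_c,\infty)$ such that, almost surely, $W$ has an unbounded component if $\lambda\leq\lambda_c^\circ$ and is totally disconnected if $\lambda>\lambda_c^\circ$.
\item[(c)] If $\mu$ is star-shaped, then $\lambda_c^\circ=\lambda_c$ and, almost surely, $V$ has an unbounded component if $\lambda\leq\lambda_c$ and is totally disconnected if $\lambda>\lambda_c$.
\end{itemize}
\end{theorem}

\noindent{\bf Remarks} \, The probability that the unit cube meets an unbounded component of $W$ therefore jumps at $\lambda_c^\circ$. Inequality~\eqref{eq-jump} below bounds the size of the jump from below.

The critical case in~\cite{BC} is reached by passing to the limit in a decreasing sequence of sets. That connections survive such a limit is automatic only for closed sets. For this reason we keep $V$, $\overline V$ and $W$ apart, and we prove the critical cases of (b) and (c) without using Theorem~2.4 of~\cite{BC}.

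\section{Soups with Irregular Shapes} \label{sec-wild}

The natural statement to hope for is that $V$ itself has exactly one unbounded component, for every admissible $\mu$ and every $\lambda\leq\lambda_c$. Both halves of this statement are false, even for soups made of copies of a single set.

Let $\G$ be the group of maps $g(x)=rx+b$ with $r>0$ and $b\in\R^d$. We identify $g$ with $(r,b)$ and use the left Haar measure ${\rm d}g=r^{-d-1}\,{\rm d}r\,{\rm d}b$. For $K\in M$, the image $\mu_K$ of this measure under $g\mapsto gK$ is admissible.

\begin{theorem} \label{thm-comb}
Let $d\geq3$ and $\lambda_1>2(d-1)$. There is a set $K$, the closure of a bounded connected open set, such that the following holds for $\mu=\mu_K$.
\begin{itemize}
\item[(i)] If $\lambda>2(d-1)$, then almost surely every component of $V$ lies in a hyperplane $\{x_d={\rm const}\}$.
\item[(ii)] If $2(d-1)<\lambda\leq\lambda_1$, then almost surely $V$ has uncountably many unbounded components.
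\end{itemize}
\end{theorem}

\begin{theorem} \label{thm-bounded}
Let $d\geq6$. There is $\lambda_0=\lambda_0(d)$ such that for every $\lambda_1>\lambda_0$ one can find $K\in M$ with the following properties for $\mu=\mu_K$.
\begin{itemize}
\item[(i)] If $\lambda\leq\lambda_1$, then almost surely $V$ has components of arbitrarily large diameter.
\item[(ii)] If $\lambda\geq\lambda_0$, then almost surely all components of $V$ are bounded.
\end{itemize}
\end{theorem}

In both theorems $\lambda_c\geq\lambda_1$. Theorem~\ref{thm-bounded} shows that the closure cannot be dropped from Theorem~\ref{main-thm}(a), and that Theorem~\ref{main-thm}(c) needs some hypothesis on the shapes. \\

\noindent{\bf Remark} \, Both examples use sets whose boundary has positive volume, and we impose no rotation invariance on them. We do not decide whether the unbounded component is unique for balls, or for Mandelbrot's model, when $d\geq3$.

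\section{Applications to Mandelbrot's Fractal Percolation} \label{sec-mandelbrot}

Fix an integer $N\geq2$ and $p\in(0,1)$. Cut $[0,1]^d$ into $N^d$ closed cubes of side $1/N$, keep each independently with probability $p$, and continue in the same way inside the cubes that are kept. Place an independent copy of the compact limit set in each cube $z+[0,1]^d$, $z\in\Z^d$, and call the union $\cal C$.

By Theorem~4.1 of~\cite{BC}, there is $\hat p_c=\hat p_c(N,d)\in(0,1)$ such that $\cal C$ is almost surely totally disconnected if and only if $p<\hat p_c$. Corollary~4.2 there gives arbitrarily large components for $p\geq\hat p_c$. The next theorem strengthens this, and extends the existence part of the planar theorem of~\cite{CCD} to all dimensions.

\begin{theorem} \label{thm-mandelbrot}
For all $d\geq2$, $N\geq2$ and $p\geq\hat p_c(N,d)$, the set $\cal C$ almost surely has an unbounded component.
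\end{theorem}

It is conjectured in~\cite{BC} that $\hat p_c$ is also the threshold for crossing the unit cube. This is proved there for $d=2$ and for $N\geq N_0(d)$ (see also~\cite{bc08,KT}). We do not prove the conjecture, but we record that it holds for all $N$ and $d$ if the cube is widened by an arbitrarily small amount.

\begin{corollary} \label{cor-box}
Let $p\geq\hat p_c(N,d)$ and $\varepsilon>0$. With positive probability, a component of ${\cal C}\cap([0,1]\times[0,1+\varepsilon]^{d-1})$ meets both $\{x_1=0\}$ and $\{x_1=1\}$.
\end{corollary}

\section{Proofs} \label{sec-proofs}

\subsection{Proofs of the Main Results}

A \emph{continuum} is a nonempty compact connected set. We use two topological facts.
\begin{itemize}
\item[(T1)] Let $C\subset\R^d$ be closed and connected, let $O$ be bounded and open, and suppose that $x\in C\cap O$ and $C\not\subset O$. Then the closure of the component of $x$ in $C\cap O$ is a continuum that meets $\partial O$.
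\item[(T2)] Let $F,F_1,F_2,\ldots$ be closed sets such that $F$ contains all accumulation points of all sequences $x_j\in F_j$. Let $A$ be compact and let $\rho_j\to\rho\in(0,\infty]$. If each $F_j$ has a component of diameter at least $\rho_j$ meeting $A$, then $F$ has a component of diameter at least $\rho$ meeting $A$.
\end{itemize}
The first is the boundary bumping theorem \cite[Chapter~V]{nadler}, applied to $C\cup\{\infty\}$ if $C$ is unbounded. For the second, choose $x_j\in A$ in the given components and pass to a subsequence with $x_j\to x$. Fix $\rho'<\rho$. By (T1), for large $j$ the set $F_j\cap\overline B(x_j,2\rho')$ contains a continuum through $x_j$ of diameter at least $\rho'$. A Hausdorff limit point of these is a continuum in $F$ through $x$ of diameter at least $\rho'$.

For $z\in\Z^d$ call $Q_z=z+[0,1]^d$ a \emph{cell}, and let $\Lambda_n=[-n,n+1]^d$. Given a closed set $F$, write $A\leftrightarrow B$ if some continuum in $F$ meets both $A$ and $B$. Write $Q_0\leftrightarrow\infty$ if $Q_0$ meets an unbounded component of $F$. By (T1), the event $Q_0\leftrightarrow\partial\Lambda_n$, $n \geq 1$, depends only on $F\cap\Lambda_n$. By (T1) and (T2), these events decrease to $Q_0\leftrightarrow\infty$.

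The main tool is the following lemma, whose proof we postpone.

\begin{lemma} \label{main-lemma}
Let $\pi$ be a probability measure on a standard Borel space $\Omega$, and let $\dagger\in\Omega$. Let $X\mapsto F(X)$ be a map from $\Omega^{\Z^d}$ to the closed subsets of $\R^d$ such that
\begin{itemize}
\item $F$ commutes with translations by $\Z^d$;
\item $F(X)\cap Q_y$ is a universally measurable function of $(X_z:\|z-y\|_\infty\leq2)$;
\item replacing a coordinate of $X$ by $\dagger$ replaces $F(X)$ by a subset.
\end{itemize}
Let $P_t$ be the product measure with marginals $(1-t)\pi+t\delta_\dagger$, and let $\theta_n(t)=P_t(Q_0\leftrightarrow\partial\Lambda_n)$. Suppose that for some $\tau\in(0,1)$ and $a>0$,
\begin{equation} \label{eq-poly}
\theta_n(\tau)\geq an^{-d}\qquad\text{for all } n\geq1.
\end{equation}
Then $P_0(Q_0\leftrightarrow\infty)\geq\tau/(8\cdot5^d)$, and $P_0$-almost surely $F$ has an unbounded component.
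\end{lemma}

\noindent{\bf Proof of Theorem~\ref{main-thm}}

\bigskip

\noindent{\bf The Dichotomy} \, We treat $\overline V$ and $W$ together. Let $F_\delta$ denote the chosen one of these two sets for the soup with cutoff $\delta$. Under the natural coupling, $F_\delta$ decreases as $\delta$ grows, and $F_\delta$ has the law of $\delta F_1$.

Let $\Omega$ be the space of sequences of compact, possibly empty, subsets of $\Lambda_1$. Let $X_z$ list the sets $K-z$, where $K$ runs over the sets of the soup with cutoff $1$ whose lexicographically smallest point lies in $z+[0,1)^d$. The $X_z$ are independent with a common law $\pi$. Let $\dagger$ be the list whose only nonempty entry is $\Lambda_1$.

For any $X\in\Omega^{\Z^d}$, define $F(X)$ from the listed sets, translated back, by the formula for $\overline V$ or $W$. This map has the three properties in Lemma~\ref{main-lemma}. As for measurability, the event that $F$ meets a given open set is the event that this set contains an uncovered point. It is the projection of a Borel set, hence universally measurable. Under $P_0$, $F$ has the law of $F_1$.

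Every set in $M$ contains a small axis-parallel cube. By scale invariance, the sets containing such a cube of side $4$ have positive $\mu$-measure. So we can fix $L=L(\mu)$ such that the family
\[
{\cal A}=\{K\in M:\diam(K)\leq L,\ K\supset z+\Lambda_1\text{ for some }z\in\Z^d\}
\]
has positive measure. Split it into classes ${\cal A}_z$ according to the lexicographically smallest such $z$. By translation invariance and $(\star)$, all classes have the same measure $m\in(0,\infty)$. Put $\tau=1-e^{-\lambda m}$.

Take the soup with cutoff $L$ and form $X$ from its sets of diameter at most $1$. Then replace $X_z$ by $\dagger$ whenever the soup contains a member of ${\cal A}_z$. The classes are disjoint and consist of sets of diameter larger than $1$, so the new configuration $X'$ has law $P_\tau$. Every set described by $X'$ is contained in a set of the soup. Therefore
\begin{equation} \label{eq-dom}
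F(X')\supset F_L\supset F_u\qquad\text{for all } u\geq L.
\end{equation}

Suppose that $F_1$ is not almost surely totally disconnected. By (T1) and translation invariance, there are $\rho,a_0>0$ such that, with probability at least $a_0$, $F_1$ contains a continuum that meets $Q_0$ and has $\ell^\infty$-diameter at least $\rho$. Take $u=\max\{L,(2n+2)/\rho\}$. With probability at least $a_0$, $F_u$ contains a continuum that meets $uQ_0$ and has $\ell^\infty$-diameter at least $2n+2$. On this event, $Q_y\leftrightarrow y+\partial\Lambda_n$ for one of the at most $(u+1)^d$ cells needed to cover $uQ_0$. By~\eqref{eq-dom}, $\theta_n(\tau)\geq a_0(u+1)^{-d}$, which gives~\eqref{eq-poly}.

Lemma~\ref{main-lemma} now shows that $F_1$ almost surely has an unbounded component, and that
\begin{equation} \label{eq-jump}
P(Q_0\leftrightarrow\infty\text{ in }F_1)\geq\frac{1-e^{-\lambda m}}{8\cdot5^d}.
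\end{equation}
This proves (a), and the same dichotomy for $W$.

\bigskip

\noindent{\bf The Critical Point} \, Let $\lambda_c^\circ$ be the supremum of the $\lambda$ for which $W$ is not almost surely totally disconnected. Since $V\subset W$, we have $\lambda_c^\circ\geq\lambda_c>0$.

If $X_y=\dagger$, then $F(X)$ misses $Q_y$. Hence $Q_0\leftrightarrow\partial\Lambda_n$ requires a path of $n$ distinct sites starting at $0$, with steps of $\ell^\infty$-length $1$, none of which carries $\dagger$. Thus $\theta_n(\tau)\leq(3^de^{-\lambda m})^n$. For large $\lambda$ this contradicts~\eqref{eq-poly}, so $\lambda_c^\circ<\infty$.

Couple all intensities by marking the sets with points of $(0,\infty)$, and let $W^\lambda$ use the sets with mark at most $\lambda$. Almost surely no mark equals $\lambda_c^\circ$, so $W^{\lambda_j}$ decreases to $W^{\lambda_c^\circ}$ when $\lambda_j\uparrow\lambda_c^\circ$. By (T2), the bound~\eqref{eq-jump} passes to $\lambda=\lambda_c^\circ$. Together with the dichotomy, this proves~(b).

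\bigskip

\noindent{\bf Star-Shaped Sets} \, Describe $K$ by its center $x=c(K)$, its diameter $r$ and its shape $(K-x)/r$. The definition implies that $c(K)\in K$. For each measurable family of shapes, $\mu$ induces a left invariant measure on the group of pairs $(r,x)$, which is locally finite by $(\star)$. By uniqueness of Haar measure, $\mu=r^{-d-1}\,{\rm d}r\,{\rm d}x\otimes\nu$ for a finite measure $\nu$ on shapes.

Partition $(0,1]\times\R^d$ into sets $A_1,A_2,\ldots$, each the product of an interval $(2^{-n-1},2^{-n}]$ and a half-open unit cube. Dilate every set of the soup with $(r,x)\in A_j$ about its center by a factor $s_j>1$. The result is a Poisson process $\omega'$ with $W(\omega')\subset V(\omega)$.

The dilation replaces the density $r^{-d-1}1_{A_j}(r,x)$ by $s_j^dr^{-d-1}1_{A_j}(r/s_j,x)$, and the difference tends to $0$ in $L^1$ as $s_j\downarrow1$. Given $\varepsilon>0$, we can therefore choose the $s_j$ so that the intensities of $\omega$ and $\omega'$ differ by at most $\varepsilon$ in total variation norm. Two such Poisson processes can be coupled to agree with probability at least $1-\varepsilon$.

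If $\lambda\leq\lambda_c^\circ$, it follows from (b) that $W(\omega')$, and hence $V(\omega)$, has an unbounded component on an event of probability at least $1-\varepsilon$. Let $\varepsilon\to0$. If $\lambda>\lambda_c^\circ$, then $V\subset W$ is almost surely totally disconnected. This proves (c). \fbox{} \\

To prove Lemma~\ref{main-lemma} we need the inequality of~\cite{OSSS}, in the form for general product spaces given in \cite[Section~2.3]{DRT2}. Let $f$ be a $\{0,1\}$-valued function of finitely many i.i.d.\ variables $X_z$. Consider an algorithm that determines $f$ by revealing variables one at a time, each choice depending on the values already seen. Then
\begin{equation} \label{eq-osss}
{\rm Var}(f)\leq\sum_z P(X_z\text{ is revealed})\,{\rm Inf}_z(f),
\end{equation}
where ${\rm Inf}_z(f)$ is the probability that $f$ changes when $X_z$ is resampled independently. The choice of algorithms and the final integration below follow~\cite{DRT1,DRT2}.

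\bigskip

\noindent{\bf Proof of Lemma~\ref{main-lemma}} \,
Fix $n\geq1$ and $t\in[0,1)$, and let $f$ be the indicator of $Q_0\leftrightarrow\partial\Lambda_n$. Put $\theta_0=1$ and $\Sigma_n=\theta_0+\cdots+\theta_{n-1}$.

We first bound the influences. Let $X^z$ be $X$ with $X_z$ replaced by $\dagger$. Differentiating the polynomial $\theta_n$ gives
\[
-(1-t)\,\theta_n'(t)=\sum_z E_t[f(X)-f(X^z)]=\sum_zP_t\big(f(X)=1,\ f(X^z)=0\big).
\]
If $f$ vanishes for some value of $X_z$, with the other coordinates fixed, then it vanishes for the value $\dagger$. Hence ${\rm Inf}_z(f)\leq2P_t(f(X)=1,f(X^z)=0)$, and
\begin{equation} \label{eq-inf}
\sum_z{\rm Inf}_z(f)\leq-2\theta_n'(t).
\end{equation}
In particular, each $\theta_n$ is nonincreasing.

For $0\leq k<n$, consider the following algorithm. To \emph{examine} a cell $Q_y\subset\Lambda_n$ is to reveal the variables $X_z$ with $\|z-y\|_\infty\leq2$. First examine all cells that meet $\partial\Lambda_k$. Then, as long as possible, examine the first unexamined cell of $\Lambda_n$, in a fixed order, that is joined to $\partial\Lambda_k$ by a continuum of $F$ lying in the union of the examined cells.

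When the algorithm stops, let $H$ be the union of the unexamined cells of $\Lambda_n$. Let $C\subset F\cap\Lambda_n$ be a continuum containing a point $x\in\partial\Lambda_k$, and note that $x\notin H$. If $C$ met $H$, then (T1) with $O=(\inte\Lambda_{n+1})\setminus H$ would give a continuum in the closure of $C\setminus H$ joining $x$ to $H$. This continuum would lie in the examined cells, so the algorithm would not have stopped. Thus $C$ lies in the examined cells. Every continuum from $Q_0$ to $\partial\Lambda_n$ meets $\partial\Lambda_k$, so the algorithm determines $f$.

Let $\ell=\|y\|_\infty\leq n$. Put $j=k-\ell$ if $\ell\leq k$, and $j=\ell-k-1$ otherwise. The interior of $y+\Lambda_j$ misses $\partial\Lambda_k$, so $Q_y$ is examined with probability at most $\theta_j$. As $k$ varies, each $j\in\{0,\ldots,n-1\}$ occurs at most twice. The probabilities that a given $X_z$ is revealed by the $n$ algorithms therefore add up to at most $2\cdot5^d\,\Sigma_n$. Summing~\eqref{eq-osss} over $k$ and using~\eqref{eq-inf}, we get
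\[
n\,\theta_n(1-\theta_n)\leq-4\cdot5^d\,\Sigma_n\,\theta_n' .
\]

Let $\theta=\lim_n\theta_n(0)$ and $\gamma=1/(8\cdot5^d)$. To prove $\theta\geq\gamma\tau$ we may assume $\theta<1/2$. Then there is $n_0$ such that $\theta_n(t)\leq1/2$ for all $t$ and all $n\geq n_0$, and so
\begin{equation} \label{eq-diff}
-\theta_n'\geq\gamma\,\frac{n}{\Sigma_n}\,\theta_n\qquad(n\geq n_0).
\end{equation}
Fix $s\in(0,\tau)$. Dividing~\eqref{eq-diff} by $\theta_n$, integrating over $[s,\tau]$ and using~\eqref{eq-poly} gives
\[
\log(n^d/a)\geq\gamma(\tau-s)\,n/\Sigma_n(s).
\]
Hence $\log\Sigma_n(s)\geq(1-o(1))\log n$. Next, $\theta_k/\Sigma_k\geq\log(\Sigma_{k+1}/\Sigma_k)$, so for $t\leq s$ inequality~\eqref{eq-diff} yields
\[
-\frac{{\rm d}}{{\rm d}t}\sum_{k=n_0}^n\frac{\theta_k(t)}{k}
\geq\gamma\log\frac{\Sigma_{n+1}(t)}{\Sigma_{n_0}(t)}
\geq\gamma\log\frac{\Sigma_n(s)}{n_0}.
\]
Integrate over $[0,s]$, divide by $\log n$ and let $n\to\infty$ to obtain $\theta\geq\gamma s$. Now let $s\uparrow\tau$. Finally, the existence of an unbounded component is a translation invariant event of positive probability, so it has $P_0$-probability one. \fbox{}

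\subsection{Proofs of the Results on Irregular Shapes}

Here the soup is $\{g_iK\}$, where $\{g_i=(r_i,b_i)\}$ is a Poisson process of intensity $\lambda\,{\rm d}g$ on $\{r\leq1\}$. This corresponds to the cutoff $\diam(K)$. We write $|\cdot|$ for the Haar measure of subsets of $\G$.

Both proofs look for components inside copies $hS$, $h\in\G$, of a fixed closed set $S$. The idea is that, for exceptional $h$, all intersections with the soup that can be undone by a small change of $h$ are absent at once.

Suppose that $K=K_0\cup K_1$ with $K_0,K_1$ compact. Let $U\subset U'$ be bounded open sets with $K_1\subset U$ and $K\subset U'$. The set
\[
G=\{h\in\G:hS\cap K_0=\emptyset\}
\]
is open. Define the closed set
\[
Y_h=hS\setminus\bigcup_iU_i(h),
\qquad
U_i(h)=\begin{cases}g_iU&\text{if }h\in g_i\overline G,\\ g_iU'&\text{otherwise.}\end{cases}
\]

\begin{lemma} \label{lemma-baire}
Let $\rho\in(0,\infty]$. Almost surely the following holds. If $Y_h$ has a component of diameter at least $\rho$ for a set of $h$ of positive measure, then $V\cap hS$ has such a component for a set of $h$ that is not contained in any countable union of closed null sets.
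\end{lemma}

We prove the lemma after the two theorems.

\bigskip

\noindent{\bf Proof of Theorem~\ref{thm-comb}} \,
Let $\Gamma\subset[0,1]$ be a Cantor set of measure $1/2$ containing $0$ and $1$, and let $0<\varepsilon<1/2$. In each gap of $\Gamma$ take the concentric closed interval of relative length $\varepsilon$, and let $J$ be the union of these intervals. Put
\[
K_0=[0,1]^{d-1}\times(\Gamma\cup J),\qquad K_1=[0,\varepsilon]^{d-1}\times[0,1].
\]
Since $\overline J=\Gamma\cup J$, the set $K=K_0\cup K_1$ is the closure of the connected open set $((0,1)^{d-1}\times\inte J)\cup\inte K_1$.

(i) Fix a horizontal hyperplane. The sets $g_i([0,1]^{d-1}\times\Gamma)$ cut from it a Poisson process of closed cubes of side $r\leq1$, with intensity $\frac\lambda2r^{-d}\,{\rm d}r\,{\rm d}x$. A given cube of side $\ell$ in the hyperplane is contained in none of them with probability
\[
\exp\Big(-\frac\lambda2\int_\ell^1(r-\ell)^{d-1}r^{-d}\,{\rm d}r\Big)=O(\ell^{\lambda/2}).
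\]
A unit cube of the hyperplane consists of $\ell^{-(d-1)}$ such cubes when $1/\ell$ is an integer. If $\lambda>2(d-1)$, letting $\ell\to0$ shows that the hyperplane is almost surely covered. This holds simultaneously at all rational heights, which proves (i).

(ii) Take $S=\R^{d-1}\times\{0\}$, $U=(-\varepsilon,2\varepsilon)^{d-1}\times(-1,2)$ and $U'=(-1,2)^d$. Every point of $\Gamma$ is a limit of points outside $\Gamma\cup J$. Hence $h\in\overline G$ whenever the height of $hS$ is not in $J$.

For fixed $h$, the set $Y_h$ is the complement in $hS$ of a Poisson process of open cubes. Given $r$, a set of values of $b_d$ of measure at most $\varepsilon r/2$ produces a cube of side $3r$, a set of measure at most $3r$ produces a cube of side $3\varepsilon r$, and the other values produce nothing. In terms of the side $\ell\leq3$ and the position $x\in\R^{d-1}$, the intensity of these cubes is at most
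\[
\lambda\Big(\frac\varepsilon2\,3^{d-1}+3(3\varepsilon)^{d-1}\Big)\ell^{-d}\,{\rm d}\ell\,{\rm d}x .
\]
This is the intensity of a scale invariant soup of cubes in dimension $d-1\geq2$. By Theorem~\ref{main-thm}(b), we can choose $\varepsilon$ so small that, for each $\lambda\leq\lambda_1$ and each $h$, the set $Y_h$ almost surely has an unbounded component.

By Fubini's theorem, Lemma~\ref{lemma-baire} applies with $\rho=\infty$. The $h$ for which $hS$ has a given height form a closed null set. So $V$ contains unbounded connected sets at uncountably many heights. By (i), they lie in different components. \fbox{} \\

\noindent{\bf Proof of Theorem~\ref{thm-bounded}}

\bigskip

\noindent{\bf The Shape} \, Write $\R^d={\mathbb C}^3\times\R^{d-6}$ and $\sigma(z)=(z,z^2,z^3,0)$. Let $S$ be the image under $\sigma$ of the closed unit square of $\mathbb C$.

A copy $hS$ is determined by any two of its points. Indeed, let $h=(a,b)$, $x=a\sigma(z)+b$ and $y=a\sigma(z')+b$ with $z\neq z'$. If $u_1,u_2,u_3$ are the complex coordinates of $x-y$, then $4u_1u_3-3u_2^2=u_1^4/a^2$, and therefore
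\[
a=\frac{|u_1|^2}{|4u_1u_3-3u_2^2|^{1/2}},\qquad
z=\frac12\Big(\frac{u_2}{u_1}+\frac{u_1}{a}\Big),\qquad
b=x-a\sigma(z).
\]
Thus $h=\Phi(x,y)$, where $\Phi$ is continuous on the open set of pairs with $u_1\neq0$ and $4u_1u_3\neq3u_2^2$.

Let $Z=\overline B(0,1)$, let $\varepsilon>0$ be small, and put $\eta_j=2^{-(d+2)j}$ and $w_0=1$. Let $I_1,I_2,\ldots$ be a base for the topology of $\G$. We construct relatively open \emph{tubes} $T_j\subset Z$ and widths $0<w_j\leq\min\{w_{j-1},\varepsilon2^{-j}\}$ by induction. If there is $h_j\in I_j$ such that $h_jS$ misses $\overline{T_1}\cup\cdots\cup\overline{T_{j-1}}$, choose one and put
\[
T_j=\{x\in Z:\dist(x,h_jS)<w_j\}.
\]
Otherwise put $T_j=\emptyset$. In the first case we take $w_j$ so small that $T_j$ misses the earlier tubes and the following holds, with $\|\cdot\|$ the Euclidean norm on $\R^{1+d}$.
\begin{itemize}
\item[(R)] Let $g=(r,b)$ with $2^{-j}\leq r\leq1$, and let $h\in\G$. If two points at distance at least $2^{-j}$ from each other both lie within $w_j$ of $gh_jS$ and within $w_j$ of $hS$, then $\|h-gh_j\|\leq\eta_j$.
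\end{itemize}
To see that (R) holds for small $w_j$, translate so that $b=0$. The pairs of points of $gh_jS$ at distance at least $2^{-j-1}$, for $2^{-j}\leq r\leq1$, form a compact subset of the domain of $\Phi$. The function $\Phi$ is uniformly continuous on a neighborhood of this subset, and (R) follows.

Below, $\kappa$ denotes constants depending only on $d$. Since $\sigma$ is bi-Lipschitz on the square, for $w\leq1$ the part of any copy $hS$ inside a ball of radius $s$ can be covered by $\kappa w^{-2}$ balls of radius $ws$. In particular, $\overline{T_j}$ is covered by $\kappa w_j^{-2}$ balls of radius $2w_j$. Also, for $s\leq1$, its $s$-neighborhood has volume at most $\kappa(w_j+s)^{d-2}$.

The compact set $K_*=Z\setminus\bigcup_jT_j$ is thus nonempty for small $\varepsilon$. To make it connected, let $N_0=\{0\}$ and, for $k\geq1$, let $N_k\subset K_*$ be a finite $2^{-k}$-net. Join each point of $N_{k+1}$ to a nearest point of $N_k$ by a segment. The union $K_0$ of $K_*$ and all these segments is a continuum. Finally, put $K_1=\overline B(0,\varepsilon)$ and $K=K_0\cup K_1\subset Z$.

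\bigskip

\noindent{\bf Large Components Exist} \, Take $U=B(0,2\varepsilon)$ and $U'=B(0,2)$. We claim that $h\in\overline G$ whenever $hS$ misses every $\overline{T_j}$. Indeed, if $h\in I_j$, then $h_j$ is defined and $h_jS$ misses $K_*$. So does $h'S$ for every $h'$ near $h_j$. For almost every $h'$, the surface $h'S$ also misses the countably many segments, because $d>3$. Hence every $I_j$ containing $h$ meets $G$, as claimed.

With $T=U\cup\bigcup_j\overline{T_j}$, it follows that
\[
Y_h\supset hS\setminus\bigcup\{g_iU':g_iT\cap hS\neq\emptyset\}.
\]
Fix $h$ with dilation factor $a\geq1$. For $n\geq1$, call a closed dyadic square $D$ of side $2^{-n}$ \emph{bad} if there is $i$ with $r_i\in(a2^{-n},a2^{1-n}]$ such that $g_iU'$ meets $h\sigma(D)$ and $g_iT$ meets $hS$.

Given $r_i=r$, this forces $b_i\in(hS\cap B)-rT$, where $B$ is a ball of radius $\kappa r$ centered at a fixed point of $h\sigma(D)$. By the covering estimates, this set has volume at most
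\[
\kappa r^d\Big(\varepsilon^{d-2}+\sum_jw_j^{d-4}\Big)\leq\kappa\varepsilon r^d .
\]
So $D$ is bad with probability at most $\kappa\lambda\varepsilon$. Different levels $n$ are independent. Within one level, families of squares at distance more than $8\cdot2^{-n}$ from each other are independent.

By~\cite{lss}, a $\{0,1\}$-valued field with bounded range of dependence dominates an i.i.d.\ field whose density tends to $1$ as the marginals do. By~\cite{CCD}, planar Mandelbrot percolation with $N=2$ crosses the unit square with positive probability when $p$ is close to $1$. (The same comparison is used in Lemma~5.1 of~\cite{BC}.) If $z$ lies in a square that is not bad at every level, then $h\sigma(z)\in Y_h$. Hence, if $\lambda_1\varepsilon$ is small enough and $\lambda\leq\lambda_1$, the set $Y_h$ has a component of diameter at least $a$ with positive probability.

By Fubini's theorem, for every finite $\rho$ the hypothesis of Lemma~\ref{lemma-baire} holds with positive probability. It is a translation invariant event, so it holds almost surely. This proves (i).

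\bigskip

\noindent{\bf All Components Are Bounded} \, Call $(i,j)$ an \emph{$n$-witness} for $x$ if
\[
j>n,\qquad x\in g_iT_j,\qquad\overline B(x,2^{-n})\subset\inte g_iZ .
\]
We first show that witnesses exist. Call $g=(r,b)$ \emph{useful} for $y\in2^{-n}\Z^d$ if
\[
2^{-n/2}\leq r\leq1,\qquad g^{-1}y\in B(0,\tfrac12),\qquad
\dist(g^{-1}y,T_1\cup\cdots\cup T_n)>\sqrt d\,2^{-n/2}.
\]
The last condition excludes a set of positions $g^{-1}y$ of volume at most $\kappa(\varepsilon+n2^{-n/2})$. Let $v$ be half the volume of $B(0,\frac12)$. For $\varepsilon$ small and $n$ large, the useful $g$ have measure at least $\frac12vn\log2$. If $\lambda\geq\lambda_0:=2(d+1)/v$, the probability that no $g_i$ is useful for $y$ is at most $2^{-(d+1)n}$.

Suppose that $g_i$ is useful for $y$, that $x\in V$ is within $\sqrt d\,2^{-n}$ of $y$, and that $n$ is large. Then $\overline B(x,2^{-n})\subset\inte g_iZ$, and $g_i^{-1}x$ lies neither in $K_*$ nor in $T_1\cup\cdots\cup T_n$. So $x$ has an $n$-witness.

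By the Borel--Cantelli lemma, almost surely for each $R$ there is $n_0(R)$ such that, for all $n\geq n_0(R)$:
\begin{itemize}
\item every point of $V\cap B(0,R)$ has an $n$-witness;
\item at most $2^{(d+1)n}$ of the balls $g_iZ$ with $r_i>2^{-n}$ meet $B(0,R)$.
\end{itemize}
For the second item we used Markov's inequality, the expected number of such balls being $O(2^{dn})$.

Fix such a realization, and suppose that $C\subset V$ is connected and unbounded. Let $x\in C$. Let $(i,j)$ be an $n$-witness for $x$, and let $(i',j')$ be an $n$-witness or an $(n+1)$-witness for $x$. Put $B=\overline B(x,2^{-n-1})$. The disjoint sets $g_iT_k\cap B$, $k\geq1$, are open in $B$ and cover $V\cap B$, and the same holds for $i'$. Therefore $C\cap B\cap g_iT_j\cap g_{i'}T_{j'}$ is open and closed in $C\cap B$. It contains $x$. It must also contain a point $y\in\partial B$, since otherwise it would be a bounded, open and closed subset of $C$. Applying (R) to $x$ and $y$ with the smaller of $j,j'$, which is at least $n+1$, gives
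\[
\|g_ih_j-g_{i'}h_{j'}\|\leq\eta_{n+1}.
\]

As $n\to\infty$, the elements $g_ih_j$ attached to the $n$-witnesses for $x$ thus converge to a limit $\Pi(x)\in\R^{1+d}$. For $x\in C\cap B(0,R)$ and $n\geq n_0(R)$, each of them is within $\sum_{k>n}\eta_k\leq\eta_n$ of the limit. An $n$-witness $(i,j)$ is also a $(j-1)$-witness, so in fact
\begin{equation} \label{eq-witness}
\|\Pi(x)-g_ih_j\|\leq\eta_{j-1}.
\end{equation}

An $n$-witness for $x$ is one for all nearby points, so $\Pi$ is continuous on $C$. By~\eqref{eq-witness}, for all large $n$ the set $\Pi(C\cap B(0,R))$ is covered by balls whose radii add up to at most
\[
2^{(d+1)n}\sum_{j>n}\eta_{j-1}\leq2^{1-n}.
\]
Each coordinate of $\Pi$ therefore maps $C$ onto a connected null subset of $\R$, so $\Pi$ is a constant $(a,b)$. A point with witness $(i,j)$ lies within $w_j$ of $g_ih_jS$. Letting $n\to\infty$, we find $C\subset aS+b$. This set is bounded, a contradiction, and (ii) follows. \fbox{} \\

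\noindent{\bf Proof of Lemma~\ref{lemma-baire}} \,
We start with a variant of Steinhaus's theorem on difference sets, proved by the usual convolution argument. For every Borel set $E\subset\G$ and almost every $g\in\G$,
\begin{equation} \label{eq-steinhaus}
|E\cap gG|=0\quad\Longrightarrow\quad|E\cap g\overline G|=0 .
\end{equation}
Indeed, let $H$ be a compact set of $g$ for which this fails. The function $\varphi(y)=\int_H1_E(gy)\,{\rm d}g$ is continuous, and $\int_A\varphi(y)\,{\rm d}y=\int_H|E\cap gA|\,{\rm d}g$ for every Borel set $A$. Taking $A=G$ shows that $\varphi$ vanishes on the open set $G$, hence on $\overline G$. Taking $A=\overline G$ then gives $|H|=0$.

Since $K_1$ is a compact subset of $U$, we can partition $\{r\leq1\}$ into countably many Borel pieces of finite measure, each equipped with an open set $O$ such that $gK_1\subset O\subset gU$ for all $g$ in the piece. Condition on the number of Poisson points in each piece. The $g_i$ can then be listed as independent variables with absolutely continuous laws, and the corresponding sets $O_i$ are deterministic.

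Define $\tilde Y_h\supset Y_h$ like $Y_h$, with $O_i$ in place of $g_iU$. The set $\{(h,x):x\in\tilde Y_h\}$ is closed. Indeed, it is obtained from the closed set $\{(h,x):x\in hS\}$ by removing the open sets $\G\times O_i$ and $(\G\setminus g_i\overline G)\times g_iU'$.

Fix an integer $R$. Let $A$ be the set of $h$ for which $\tilde Y_h$ has a component of diameter at least $\rho$ meeting $\overline B(0,R)$. By (T2), $A$ is closed. Let $A^*\subset A$ be the support of Haar measure restricted to $A$. Every closed null set is nowhere dense in $A^*$.

We claim that, almost surely, every $g_i\partial G$ is nowhere dense in $A^*$ as well. Define $A_i$ like $A$, except that the $i$-th removed set is $O_i$ for all $h$. Then $A_i$ is independent of $g_i$, and $A\cap g_i\overline G=A_i\cap g_i\overline G$. Apply~\eqref{eq-steinhaus} to $E=A_i\cap I$, with $I$ in a countable base of $\G$. Almost surely, for all $i$ and $I$,
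\[
|A\cap I\cap g_iG|=0\quad\Longrightarrow\quad|A\cap I\cap g_i\overline G|=0 .
\]
If we had $\emptyset\neq A^*\cap I\subset g_i\partial G$, the first measure would vanish and the second would equal $|A\cap I|>0$. This proves the claim, simultaneously for all $R$.

Under the hypothesis of the lemma, $A^*\neq\emptyset$ for some $R$. By Baire's theorem, $A^*\setminus\bigcup_ig_i\partial G$ is not contained in a countable union of closed null sets. Let $h$ belong to this set. For each $i$ there are two cases. If $h\in g_iG$, then $hS$ misses $g_iK_0$, and $g_iK_1\subset O_i$ has been removed from $\tilde Y_h$. Otherwise $h\notin g_i\overline G$, and $g_iK\subset g_iU'$ has been removed. Hence $\tilde Y_h\subset V\cap hS$, which completes the proof. \fbox{}

\subsection{Proofs for Mandelbrot's Model}

\noindent{\bf Proof of Theorem~\ref{thm-mandelbrot}} \,
In Lemma~\ref{main-lemma}, let $\Omega$ be the space of compact subsets of $Q_0$, let $\pi$ be the law of the limit set in $Q_0$, let $\dagger=\emptyset$, and put $F(X)=\bigcup_z(z+X_z)$. Under $P_0$, $F$ has the law of $\cal C$. Under $P_{1-p}$ it has the law of $N{\cal C}$. In particular, $N^k{\cal C}$ is stochastically decreasing in $k$.

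Let $p\geq\hat p_c$. There are $\rho,a_0>0$ such that, with probability at least $a_0$, $\cal C$ contains a continuum of $\ell^\infty$-diameter at least $\rho$ meeting $Q_0$. Let $u$ be the smallest power $N^k$, $k\geq1$, with $u\rho\geq2n+2$. Applying to $u{\cal C}$ the union bound from the proof of Theorem~\ref{main-thm}, we get $\theta_n(1-p)\geq a_0u^{-d}$. So~\eqref{eq-poly} holds with $\tau=1-p$, and the lemma gives the result. \fbox{} \\

\noindent{\bf Proof of Corollary~\ref{cor-box}} \,
Choose $\eta=N^{-k}\leq\varepsilon/2$. Any two points of a continuum are joined within it by finite chains with arbitrarily small steps, and Hausdorff limits of such chains, as the steps tend to zero, are continua. Apply this to a large continuum in $\cal C$, stopping each chain when its $\ell^\infty$-diameter first reaches $1+\eta$. Almost surely we obtain a continuum $C\subset\cal C$ of $\ell^\infty$-diameter exactly $1+\eta$.

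One coordinate projection of $C$ contains an interval $[s,s+1]$ with $s\in\eta\Z$. Each of the others lies in an interval of length $1+2\eta$ with endpoints in $\eta\Z$. Taking limits of subchains once more gives a subcontinuum that crosses the resulting box between its two faces at distance $1$.

Let ${\cal C}'\supset\cal C$ be the set obtained by keeping all cubes of the first $k$ levels. Its law is invariant under translations by $\eta\Z^d$ and under permutations of the coordinates. Only countably many boxes can arise above, so ${\cal C}'$ crosses $[0,1]\times[0,1+2\eta]^{d-1}$ in the first direction with positive probability. Independently of ${\cal C}'$, with positive probability all cubes of the first $k$ levels that meet this box are kept. In that case $\cal C$ and ${\cal C}'$ agree on the box. \fbox{}

\end{document}
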